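\documentclass[english]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OF}{\Omega_F}
\newcommand{\OS}{\Omega_S}
\newcommand{\dOS}{\partial\Omega_S}
\newcommand{\dO}{\partial\Omega}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\Cs}{\mathrm{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rig}{\mathcal{R}}
\DeclareMathOperator{\Div}{div}
\newcommand*{\dx}{\mathop{}\!\mathrm{d}}

\begin{document}
\title[A short proof of convergence to pressure waves]{A short proof of convergence to pressure waves in nonlinear fluid-structure interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

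\begin{abstract}
We study an undamped linearly elastic body that is coupled to a surrounding Navier-Stokes fluid across a fixed interface. Disser and Luckas showed that, modulo rigid motions, small global solutions approach a rest state or a pressure wave. We give a short proof of this theorem from two energy estimates, a pair of scalar differential equations and one orthogonal projection. It needs no semigroup theory, spectral analysis or hidden regularity. We also show that the rigid motion converges, which Disser and Luckas left open.
\end{abstract}

\maketitle

\section{Introduction}

Let an elastic body occupy a region $\OS$ with $\overline{\OS}\subset\Omega\subset\mathbb{R}^3$, and let a viscous incompressible fluid fill $\OF=\Omega\setminus\overline{\OS}$. All three sets are bounded connected Lipschitz domains, and $n$ is the outer unit normal of $\OS$. If the interface is kept fixed, the fluid velocity $u$, the pressure $p$ and the displacement $\xi$ obey
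\begin{equation}\label{eq:system}
\left\{
\begin{array}{rcll}
\dot u+(u\cdot\nabla)u-\Div(\sigma(u,p)) &=& 0 & \text{in }(0,\infty)\times\OF,\\
\Div(u) &=& 0 & \text{in }(0,\infty)\times\OF,\\
\ddot\xi-\Div(\Sigma(\xi)) &=& 0 & \text{in }(0,\infty)\times\OS,\\
\sigma(u,p)n &=& \Sigma(\xi)n & \text{on }(0,\infty)\times\dOS,\\
u &=& \dot\xi & \text{on }(0,\infty)\times\dOS,\\
u &=& 0 & \text{on }(0,\infty)\times\dO,
\end{array}\right.
\end{equation}
with $(u,\xi,\dot\xi)(0)=(u_0,\xi_0,\xi_1)$. The stresses are
\[
\sigma(u,p):=2\nu\varepsilon(u)-p\,\Id,\qquad
\Sigma(\xi):=2\lambda_1\varepsilon(\xi)+\lambda_2\Div(\xi)\Id,
\]
where $\nu,\lambda_1,\lambda_2>0$ and $\varepsilon(v):=\frac12(\nabla v+(\nabla v)^T)$.

Only the fluid dissipates energy. It cannot damp a \emph{pressure wave}, that is, a vibration of the body which leaves the interface at rest and exerts a spatially constant normal force on it. Disser and Luckas constructed global solutions of \eqref{eq:system} for small data \cite[Theorem~6]{DL22}. Their main result \cite[Theorem~13]{DL22} says that no other vibration survives:
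\begin{equation}\label{eq:intro}
\lim_{t\to\infty}\Vert\xi(t)-\eta^*(t)-\varphi_N^0-r(t)\Vert_{\Hs^1(\OS)}=0,
\end{equation}
with corresponding limits for $\dot\xi$ and $\ddot\xi$. Here $\eta^*$ is zero or a pressure wave, $\varphi_N^0$ is a dilation determined by $\xi_0$, and $r(t)$ is an infinitesimal rigid motion.

The purpose of this note is to prove the full statement of that result by an elementary argument, see Theorem~\ref{thm:main}. As a by-product, we find that $r(t)$ in \eqref{eq:intro} can be replaced by a rigid motion that does not depend on time.

\subsection{Earlier work and comparison of proofs}

\subsubsection{The linearized system}
Avalos and Triggiani \cite{AT07,AT09a,AT09b} treated the system without convection and with a zero-order term added to the elastic equation. They constructed a contraction semigroup and determined the spectrum of its generator on the imaginary axis. Up to a one-dimensional kernel, they obtained strong stability on \emph{good} domains, those that carry no pressure wave. The ball is not good. For the remaining, \emph{bad} domains, Disser \cite{Dis25} split the semigroup into a pressure wave, read off from the initial data, and a strongly stable part. Her proof combines the spectral results of Avalos and Triggiani with the Arendt-Batty-Lyubich-Vu criterion. She also used this analysis to refine the nonlinear result of \cite{DL22}, and she identified the bad domains with the Schiffer domains.

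\subsubsection{System \eqref{eq:system} and its variants}
The proof of \eqref{eq:intro} in \cite[Sections~5 and~6]{DL22} starts from the differences $\xi(\cdot+t_0)-\xi$. Their limits along sequences of times are found by compactness and by the hyperbolic boundary regularity theory of \cite{LLT86}. The phases of the eigenmodes are then matched, and a limit for $\xi$ is rebuilt from the limits of the differences. For a related nonlinear model in two dimensions with a partially flat interface, decay of the energy is shown in \cite{LL13}. Well-posedness on Lipschitz domains, for a variant with a modified stress condition, is studied in \cite{AM26}.

\subsection{Discussion of the method}
We do not construct limit trajectories. Instead, we consider the space $D$ of all test functions against which $\dot\xi(t)$ tends to zero. The one substantial point is that $D$ is invariant under $(1+A)^{-1}$, where $A$ is the Lam\'e operator with the traction required to be a constant multiple of $n$. The idea is that on bounded solutions of $\ddot v+Av=0$, this resolvent acts as $(1-\partial_t^2)^{-1}$, a convolution in time, and therefore preserves decay. Lemma~\ref{lem:key} makes this precise. The orthogonal projection onto $D^\perp$ then turns the solution itself into the pressure wave $\eta^*$, and the remaining velocity tends weakly to zero by the definition of $D$.

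Several ingredients have known sources. The pressure-free weak formulation is standard, see \cite{DGHL03}. Lemma~\ref{lem:energy} is a condensed form of the energy argument in \cite[Section~3]{DL22}. The space $V$ below goes back to Avalos and Triggiani, and projections onto pressure waves, defined through eigenfunctions, are used in \cite{Dis25}. Splitting off the weakly decaying vectors is modelled on Foguel's decomposition of a Hilbert space contraction \cite{Fog63}. Convergence to undamped oscillations in a partially dissipative system appears already in the work of Dafermos on thermoelasticity \cite{Daf68}. No result of these papers is used in our proofs, which rely only on the textbook facts listed in the Appendix.

Section~\ref{SecEnergy} provides the energy bounds, and Section~\ref{SecXi} states the main result. It is proved in Sections~\ref{SecVel} and~\ref{SecProof}. Section~\ref{SecLimit}, which is not needed for that proof, determines $\eta^*$ and the limit of $r(t)$.

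\section{Energy bounds for small data}\label{SecEnergy}

As in \cite{DL22}, a \emph{global solution} of \eqref{eq:system} is one that satisfies
\begin{gather*}
u\in\Cs^0(\Hs^2(\OF))\cap\Hs^1(\Hs^1(\OF))\cap\Cs^1(\Lp^2(\OF)),\qquad p\in\Cs^0(\Hs^1(\OF)),\\
\xi\in\Cs^0(\Hs^2(\OS))\cap\Cs^1(\Hs^1(\OS))\cap\Cs^2(\Lp^2(\OS))
\end{gather*}
on every interval $[0,T]$. We write $(\cdot,\cdot)$ and $\Vert\cdot\Vert$ for the scalar product and norm of $\Lp^2$ on either domain, and set
\[
a(\chi,\phi):=\int_{\OS}\Sigma(\chi):\varepsilon(\phi)\dx y,\qquad
b(u,v,w):=\int_{\OF}(u\cdot\nabla)v\cdot w\dx y.
\]
We work in the Hilbert spaces
\begin{align*}
V&:=\Big\{\phi\in\Hs^1(\OS):\int_{\dOS}\phi\cdot n\dx S=0\Big\}, & (\chi,\phi)_V&:=a(\chi,\phi)+(\chi,\phi),\\
W&:=\big\{w\in\Hs^1(\OF):\Div(w)=0,\ w|_{\dO}=0\big\}, & (v,w)_W&:=2\nu(\varepsilon(v),\varepsilon(w)).
\end{align*}
By Korn's inequalities, their norms are equivalent to the $\Hs^1$-norms. Since $\Hs^1\hookrightarrow\Lp^4$, there is $c>0$ with $|b(u,v,w)|\le c\Vert u\Vert_W\Vert v\Vert_W\Vert w\Vert_W$ on $W$.

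A global solution has $u(t)\in W$, so $\dot\xi(t)\in V$ by the divergence theorem in $\OF$. Let $(w,\phi)\in W\times V$ with $w=\phi$ on $\dOS$. When the two momentum equations are tested with $w$ and $\phi$ and added, the interface terms cancel, and we get
\begin{equation}\label{eq:weak}
(\dot u,w)+(u,w)_W+b(u,u,w)+(\ddot\xi,\phi)+a(\xi,\phi)=0\qquad\text{for all }t\ge0.
\end{equation}
The energies of the solution and of its time derivative are
\[
E:=\tfrac12\big(\Vert u\Vert^2+\Vert\dot\xi\Vert^2+a(\xi,\xi)\big),\qquad
K:=\tfrac12\big(\Vert\dot u\Vert^2+\Vert\ddot\xi\Vert^2+a(\dot\xi,\dot\xi)\big).
\]

\begin{lem}\label{lem:energy}
Every global solution with
\begin{equation}\label{eq:small}
\Vert u_0\Vert_W<\frac1{4c},\qquad E(0)+K(0)\le\frac1{32c^2}
\end{equation}
satisfies
\begin{equation}\label{eq:bounds}
\sup_{t\ge0}\,(E+K)(t)+\int_0^\infty\Vert u\Vert_W^2+\Vert\dot u\Vert_W^2\dx t<\infty.
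\end{equation}
\end{lem}

\begin{proof}
The choice $(w,\phi)=(u,\dot\xi)$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:E}
\dot E+(1-c\Vert u\Vert_W)\Vert u\Vert_W^2\le0.
\end{equation}
Write $v^h:=(v(\cdot+h)-v)/h$. Take this difference quotient of \eqref{eq:weak}, test with $(u^h,\dot\xi^h)$ and integrate over $(0,t)$. The convective term is $b(u^h,u(\cdot+h),u^h)+b(u,u^h,u^h)$. As $h\downarrow0$, the energy of $(u^h,\xi^h)$ tends to $K$ pointwise, $u^h\to\dot u$ in $\Lp^2(0,t;W)$, and $u(\cdot+h)\to u$ in $\Cs^0([0,t];W)$. Hence
\begin{equation}\label{eq:K}
K(t)+\int_0^t(1-2c\Vert u\Vert_W)\Vert\dot u\Vert_W^2\dx s\le K(0).
\end{equation}
Suppose that $c\Vert u\Vert_W\le\frac14$ on $[0,t]$. Then \eqref{eq:E} and \eqref{eq:K} yield
\begin{equation}\label{eq:EK}
(E+K)(t)+\frac12\int_0^t\Vert u\Vert_W^2+\Vert\dot u\Vert_W^2\dx s\le(E+K)(0).
\end{equation}
By the Cauchy-Schwarz inequality, $|\dot E|\le E+K$. So \eqref{eq:E} also gives
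\[
\tfrac34\Vert u(t)\Vert_W^2\le-\dot E(t)\le(E+K)(0)\le\frac{1}{32c^2},
\]
which implies $c\Vert u(t)\Vert_W<\frac14$. Thus the continuous function $c\Vert u\Vert_W$ never reaches $\frac14$, and \eqref{eq:EK} holds for all $t$.
\end{proof}

Under \eqref{eq:bounds}, both $\Vert u\Vert_W^2$ and its derivative are integrable on $(0,\infty)$. Therefore
\begin{equation}\label{eq:uzero}
\lim_{t\to\infty}\Vert u(t)\Vert_W=0.
\end{equation}

\section{Long-time behaviour of the displacement}\label{SecXi}

We first define the three terms that are subtracted from $\xi$ in \eqref{eq:intro}.

\begin{defn}\label{def:wave}
A \emph{pressure wave} is a non-zero function $\eta\in\Cs^1([0,\infty);\Hs^1_0(\OS))\cap\Cs^2([0,\infty);\Lp^2(\OS))$ which, for some continuous $q\colon[0,\infty)\to\mathbb{R}$, solves
\[
\ddot\eta-\Div(\Sigma(\eta))=0\ \text{ in }\OS,\qquad \Sigma(\eta)n=q(t)n\ \text{ on }\dOS
\]
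in the weak sense, that is,
\begin{equation}\label{eq:wave}
(\ddot\eta,\phi)+a(\eta,\phi)=q\int_{\dOS}\phi\cdot n\dx S\qquad\text{for all }\phi\in\Hs^1(\OS),\ t\ge0.
\end{equation}
\end{defn}

Let $\Rig:=\ker(\varepsilon)\subset V$ be the space of infinitesimal rigid motions, and let $\bar y$ be the centroid of $\OS$. A bounded projection of $\Hs^1(\OS)$ onto $\Rig$ is
\[
(P_\Rig\phi)(y):=\frac1{2|\OS|}\Big(\int_{\OS}\nabla\phi-(\nabla\phi)^T\Big)(y-\bar y)+\frac1{|\OS|}\int_{\OS}\phi.
\]
Finally, set
\[
\varphi_N(y):=\frac{y-\bar y}{2\lambda_1+3\lambda_2},\qquad
\varphi_N^0:=\frac{a(\xi_0,\varphi_N)}{a(\varphi_N,\varphi_N)}\,\varphi_N.
\]
Then $\Sigma(\varphi_N)=\Id$ and $P_\Rig\varphi_N=0$. So $\varphi_N$ is the normalized solution of $\Div(\Sigma(\varphi))=0$, $\Sigma(\varphi)n=n$ that is used in \cite{DL22}, and
\begin{equation}\label{eq:phiN}
a(\varphi_N,\phi)=\int_{\dOS}\phi\cdot n\dx S\qquad\text{for all }\phi\in\Hs^1(\OS).
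\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 13]{DL22}}]\label{thm:main}
Let $(u,p,\xi)$ be a global solution of \eqref{eq:system} with small data as in \eqref{eq:small} or, more generally, any global solution that satisfies \eqref{eq:bounds}. Then there is a function $\eta^*$, either zero or a pressure wave, such that with $r:=P_\Rig(\xi-\eta^*)$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\Vert\xi(t)-\eta^*(t)-\varphi_N^0-r(t)\Vert_{\Hs^1(\OS)}=0
\end{equation}
and
\begin{equation}\label{eq:rates}
\lim_{t\to\infty}\Vert\dot\xi(t)-\dot\eta^*(t)\Vert_{\Lp^2(\OS)}=0,\qquad
\lim_{t\to\infty}\Vert\ddot\xi(t)-\ddot\eta^*(t)\Vert_{\Hs^{-1}(\OS)}=0.
\end{equation}
\end{thm}

\begin{rem}
Theorem 13 of \cite{DL22} concerns global solutions for which $\Vert u_0\Vert_{\Hs^1(\OF)}$, $E(0)$ and $K(0)$ are sufficiently small, so it is contained in Theorem~\ref{thm:main}. The precise thresholds do not matter, as those of \cite{DL22} are also chosen to ensure \eqref{eq:bounds}. In both theorems the solution is given. Its existence is the separate result \cite[Theorem~6]{DL22}, which we neither use nor reprove. Definition~\ref{def:wave} asks for more regularity than the definition in \cite{DL22}, so our $\eta^*$ is admissible there as well.
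\end{rem}

\section{Long-time dynamics of $\dot\xi$}\label{SecVel}

From now on, $(u,p,\xi)$ is a global solution that satisfies \eqref{eq:bounds}, and
\[
\zeta:=\xi-\varphi_N^0.
\]
By \eqref{eq:phiN}, we have $\zeta(0)\in V$, and $a(\zeta,\phi)=a(\xi,\phi)$ for $\phi\in V$. Since $\dot\zeta=\dot\xi$ takes values in $V$, so does $\zeta$. Moreover, $\Vert\dot\zeta\Vert_V^2\le2(E+K)$ is bounded.

Let $J\colon V\to W$ be the solenoidal extension operator from the Appendix. Taking $w=J\phi$ in \eqref{eq:weak} leaves an equation on the solid alone,
\begin{equation}\label{eq:solid}
(\ddot\zeta,\phi)+a(\zeta,\phi)=\langle f,\phi\rangle:=-(\dot u,J\phi)-(u,J\phi)_W-b(u,u,J\phi)\qquad\text{for all }\phi\in V.
\end{equation}
By \eqref{eq:bounds} and \eqref{eq:uzero}, and because $J$ vanishes on $\Hs_0^1(\OS)$,
\begin{equation}\label{eq:f}
f\in\Lp^2(0,\infty;V^*)\qquad\text{and}\qquad\langle f,\phi\rangle=0\quad\text{for }\phi\in\Hs^1_0(\OS).
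\end{equation}
Now define
\[
D:=\Big\{\phi\in V:\lim_{t\to\infty}(\dot\zeta(t),\phi)_V=0\Big\}.
\]
This subspace of $V$ is closed, as $\dot\zeta$ is bounded in $V$. Let $\Pi$ be the orthogonal projection of $V$ onto $D^\perp$.

\begin{lem}\label{lem:key}
The projection $\Pi$ has the following properties.
\begin{itemize}
\item[a)] $(\Id-\Pi)\dot\zeta(t)\to0$ in $\Lp^2(\OS)$ as $t\to\infty$.
\item[b)] $\Pi V\subset\Hs^1_0(\OS)$.
\item[c)] $(\Pi\chi,\phi)=(\chi,\Pi\phi)$ and $a(\Pi\chi,\phi)=a(\chi,\Pi\phi)$ for all $\chi,\phi\in V$.
\end{itemize}
\end{lem}

\begin{proof}
a) For every $\phi\in V$ we have $(\Id-\Pi)\phi\in D$, so
\[
((\Id-\Pi)\dot\zeta(t),\phi)_V=(\dot\zeta(t),(\Id-\Pi)\phi)_V\to0.
\]
By Rellich's theorem, weak convergence in $V$ implies strong convergence in $\Lp^2(\OS)$.

b) Let $\phi\in V$ be orthogonal in $V$ to $\Hs_0^1(\OS)$. Since $\dot\zeta=u$ on $\dOS$, the trace estimate \eqref{eq:trace} and \eqref{eq:uzero} give
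\[
|(\dot\zeta(t),\phi)_V|\le\operatorname{dist}_V\big(\dot\zeta(t),\Hs_0^1(\OS)\big)\Vert\phi\Vert_V\le C\Vert u(t)\Vert_W\Vert\phi\Vert_V\to0.
\]
Thus $\Hs_0^1(\OS)^\perp\subset D$, and so $D^\perp\subset\Hs_0^1(\OS)$.

c) Let $G$ be the bounded self-adjoint operator on $V$ defined by $(\chi,G\phi)_V=(\chi,\phi)$. We claim that $GD\subset D$. Fix $\phi\in D$ and consider the scalar functions
\[
x_\pm:=(\dot\zeta,\phi)\pm a(\zeta,\phi),\qquad g_\pm:=\langle f,\phi\rangle\pm(\dot\zeta,\phi)_V.
\]
From \eqref{eq:solid} and $a(\dot\zeta,\phi)=(\dot\zeta,\phi)_V-(\dot\zeta,\phi)$ we obtain
\[
\dot x_+=-x_++g_+,\qquad \dot x_-=x_-+g_-.
\]
The functions $x_\pm$ are bounded because $E$ is. Solving the first equation forward and the second one backward in time therefore gives
\[
x_+(t)=e^{-t}x_+(0)+\int_0^te^{-(t-s)}g_+(s)\dx s,\qquad
x_-(t)=-\int_t^\infty e^{-(s-t)}g_-(s)\dx s.
\]
By \eqref{eq:f} and $\phi\in D$, each $g_\pm$ is the sum of a function in $\Lp^2(0,\infty)$ and a continuous function with limit zero. Hence both integrals tend to zero (split the first one at $t/2$). It follows that
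\[
(\dot\zeta(t),G\phi)_V=(\dot\zeta(t),\phi)=\tfrac12\big(x_+(t)+x_-(t)\big)\to0,
\]
which proves the claim. Being self-adjoint, $G$ also leaves $D^\perp$ invariant, so it commutes with $\Pi$. Thus
\[
(\Pi\chi,\phi)=(\chi,\Pi G\phi)_V=(\chi,G\Pi\phi)_V=(\chi,\Pi\phi).
\]
Subtracting this from $(\Pi\chi,\phi)_V=(\chi,\Pi\phi)_V$ gives the identity for $a$.
\end{proof}

\section{Proof of the Main Result}\label{SecProof}

We prove Theorem~\ref{thm:main} in two steps, with
\[
\eta^*:=\Pi\zeta,\qquad\rho:=(\Id-\Pi)\zeta=\xi-\eta^*-\varphi_N^0.
\]

\noindent\textbf{Step 1: $\eta^*$ is zero or a pressure wave.}

The space $V$ is dense in $\Lp^2(\OS)$. By Lemma~\ref{lem:key}~c), $\Pi$ therefore extends to an orthogonal projection of $\Lp^2(\OS)$. Together with Lemma~\ref{lem:key}~b), this shows that $\eta^*\in\Cs^1(\Hs_0^1(\OS))\cap\Cs^2(\Lp^2(\OS))$. For $\phi\in V$, the same lemma, \eqref{eq:solid} and \eqref{eq:f} give
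\begin{equation}\label{eq:eta}
(\ddot\eta^*,\phi)+a(\eta^*,\phi)=(\ddot\zeta,\Pi\phi)+a(\zeta,\Pi\phi)=\langle f,\Pi\phi\rangle=0.
\end{equation}
As a functional of $\phi\in\Hs^1(\OS)$, the left-hand side thus vanishes on the kernel of $\phi\mapsto\int_{\dOS}\phi\cdot n\dx S$. So it is a multiple $q(t)$ of this functional, which is \eqref{eq:wave}. The choice $\phi=\varphi_N$ shows that $q$ is continuous.

\medskip
\noindent\textbf{Step 2: Proof of \eqref{eq:main} and \eqref{eq:rates}.}

Lemma~\ref{lem:key}~a) says that $\Vert\dot\rho(t)\Vert\to0$, which is the first limit in \eqref{eq:rates}. By \eqref{eq:solid} and \eqref{eq:eta},
\begin{equation}\label{eq:rho}
(\ddot\rho,\phi)+a(\rho,\phi)=\langle f,\phi\rangle\qquad\text{for all }\phi\in V.
\end{equation}
Averaging over $(t,t+h)$ for a fixed $h>0$, we get
\[
a(\rho(t),\phi)=\frac1h\int_t^{t+h}\Big(a(\rho(t)-\rho(s),\phi)+\langle f(s),\phi\rangle\Big)\dx s-\frac1h\big(\dot\rho(t+h)-\dot\rho(t),\phi\big).
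\]
Choose $\phi=\rho(t)-r(t)\in V$. Since $P_\Rig\varphi_N^0=0$, we have $r=P_\Rig\rho$, and Korn's inequality \eqref{eq:korn} gives $\Vert\phi\Vert_V^2\le Ca(\rho(t),\phi)$. With $M:=\sup_{t\ge0}\Vert\dot\rho(t)\Vert_V\le\sup_{t\ge0}\Vert\dot\zeta(t)\Vert_V<\infty$, it follows that
\[
\Vert\rho(t)-r(t)\Vert_V\le C\Big(Mh+h^{-1/2}\Vert f\Vert_{\Lp^2(t,\infty;V^*)}+h^{-1}\Vert\dot\rho(t+h)-\dot\rho(t)\Vert\Big).
\]
Letting first $t\to\infty$ and then $h\to0$ proves \eqref{eq:main}. Finally, for $\phi\in\Hs_0^1(\OS)$, equation \eqref{eq:rho} reads $(\ddot\rho,\phi)=-a(\rho-r,\phi)$. Hence
\[
\Vert\ddot\rho(t)\Vert_{\Hs^{-1}(\OS)}\le C\Vert\rho(t)-r(t)\Vert_V\to0.
\]
This is the second limit in \eqref{eq:rates}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Identification of the limit}\label{SecLimit}

\subsection{The rigid motion}
It is asked in \cite[Remark~15]{DL22} whether $r(t)$ settles down. To see that it does, we test with the Stokes flows generated by rigid motions, as in the reciprocal theorem of low Reynolds number hydrodynamics \cite{HB65}.

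\begin{prop}\label{prop:rigid}
In Theorem~\ref{thm:main}, the limit $r_\infty:=\lim_{t\to\infty}r(t)\in\Rig$ exists. Consequently,
\[
\lim_{t\to\infty}\Vert\xi(t)-\eta^*(t)-\varphi_N^0-r_\infty\Vert_{\Hs^1(\OS)}=0.
\]
\end{prop}

\begin{proof}
Let $z\in\Rig$. The field $u-J\dot\rho\in W$ vanishes on $\dOS$, so $(u,Jz)_W=(J\dot\rho,Jz)_W$ by \eqref{eq:J}. Since $a(\rho,z)=0$, equation \eqref{eq:rho} with $\phi=z$ becomes
\[
\frac{\mathrm{d}}{\mathrm{d}t}\Big[(\dot\rho,z)+(u,Jz)+(J\rho,Jz)_W\Big]=-b(u,u,Jz).
\]
The right-hand side is bounded by $C\Vert u\Vert_W^2\in\Lp^1(0,\infty)$, so the bracket converges as $t\to\infty$. Its first two terms tend to zero, and $J(\rho-r)\to0$ in $W$. Hence $(Jr(t),Jz)_W$ converges for every $z\in\Rig$. An affine map that vanishes on $\dOS$ is zero, so $(J\cdot,J\cdot)_W$ is a scalar product on the finite-dimensional space $\Rig$. Therefore $r(t)$ converges.
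\end{proof}

\subsection{The pressure wave}
We also recover the description of $\eta^*$ by the initial data, which is due to Disser \cite{Dis25}. Consider the overdetermined eigenvalue problem
\begin{equation}\label{eq:EP}
\psi\in\Hs_0^1(\OS),\qquad a(\psi,\phi)=\mu(\psi,\phi)\quad\text{for all }\phi\in V.
\end{equation}
Its non-zero solutions are the Dirichlet-Lam\'e eigenfunctions whose traction is a constant multiple of $n$. Choose an $\Lp^2$-orthonormal basis of solutions for each $\mu$. Together, these bases form an orthonormal family $(\psi_i)_{i\in I}$ with eigenvalues $\mu_i>0$. Good domains are those with $I=\emptyset$.

\begin{prop}
The function $\eta^*$ is given by the $\Lp^2(\OS)$-convergent series
\[
\eta^*(t)=\sum_{i\in I}\Big((\xi_0-\varphi_N^0,\psi_i)\cos(\sqrt{\mu_i}\,t)+(\xi_1,\psi_i)\frac{\sin(\sqrt{\mu_i}\,t)}{\sqrt{\mu_i}}\Big)\psi_i.
\]
In particular, $\eta^*=0$ on good domains.
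\end{prop}

\begin{proof}
The operator $G$ is self-adjoint and positive definite, and it is compact by Rellich's theorem. So its invariant subspace $D^\perp\subset\Hs_0^1(\OS)$ has an orthogonal basis of eigenvectors, and these solve \eqref{eq:EP}. Thus $\eta^*=\sum_{i\in I}(\eta^*,\psi_i)\psi_i$. By \eqref{eq:solid}, \eqref{eq:f} and \eqref{eq:rho}, both $(\zeta,\psi_i)$ and $(\rho,\psi_i)$ solve $\ddot x+\mu_ix=0$. The second function vanishes, because its derivative tends to zero. Hence $(\eta^*,\psi_i)=(\zeta,\psi_i)$, which is the stated coefficient.
\end{proof}

\section{Appendix}

Besides the embedding $\Hs^1\hookrightarrow\Lp^4$ and Rellich's compact embedding $\Hs^1\hookrightarrow\Lp^2$, we use the following facts on a bounded connected Lipschitz domain $O\subset\mathbb{R}^3$.

\subsection{Korn's inequalities}
See \cite[Section~6.15]{Cia13}. The expression $\Vert v\Vert+\Vert\varepsilon(v)\Vert$ is an equivalent norm on $\Hs^1(O)$. The expression $\Vert\varepsilon(v)\Vert$ is an equivalent norm on the fields that vanish on a given non-empty relatively open part of $\partial O$, and also on the quotient of $\Hs^1(O)$ by the infinitesimal rigid motions. As $P_\Rig$ is a bounded projection onto $\Rig$, the last statement gives
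\begin{equation}\label{eq:korn}
\Vert\chi-P_\Rig\chi\Vert_V^2\le Ca(\chi,\chi)=Ca(\chi,\chi-P_\Rig\chi)\qquad\text{for all }\chi\in V.
\end{equation}

\subsection{Traces and solenoidal extension}
The trace map $\Hs^1(O)\to\Hs^{1/2}(\partial O)$ is bounded and onto, with kernel $\Hs^1_0(O)$ \cite[Chapter~I, \S1]{GR86}. Hence
\begin{equation}\label{eq:trace}
\operatorname{dist}_V\big(\chi,\Hs_0^1(\OS)\big)\le C\Vert\chi\Vert_{\Hs^{1/2}(\dOS)}\qquad\text{for all }\chi\in V.
\end{equation}
Every $g\in\Hs^{1/2}(\partial O)$ with zero total flux through $\partial O$ is the trace of a divergence-free field $w$ with $\Vert w\Vert_{\Hs^1(O)}\le C\Vert g\Vert_{\Hs^{1/2}(\partial O)}$ \cite[Chapter~I, Lemma~2.2]{GR86}. For $\phi\in V$, we apply this in $O=\OF$ with $g=\phi$ on $\dOS$ and $g=0$ on $\dO$, and let $J\phi$ be the extension of least $W$-norm. Then $J\phi=\phi$ on $\dOS$, and minimality is equivalent to
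\begin{equation}\label{eq:J}
(w,J\phi)_W=0\qquad\text{for all }w\in W\text{ with }w|_{\dOS}=0.
\end{equation}
So $J\colon V\to W$ is linear and bounded, and it vanishes on $\Hs_0^1(\OS)$.

\end{document}
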